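\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main} (Rephrased)}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bdd}{\partial}
\newcommand{\nil}{\varnothing}
\newcommand{\cls}{\operatorname{cl}}

\begin{document}

\title[Essential thin surfaces]{Essential thin surfaces in (3-manifold, graph) pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor and Tomova showed that a multiple bridge splitting of a graph in a compact orientable 3-manifold can be thinned until either a thick surface is degenerate, or the thin surfaces are c-essential and the thick surfaces are c-strongly irreducible. Their proof rests on a long classification of bridge surfaces in compressionbodies. We replace that classification by a direct description of the strongly irreducible Heegaard surfaces, with boundary, in a thickened surface. Two examples show where the original statements need correction.
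\end{abstract}
\maketitle

\section{Introduction}

Thin position entered knot theory with Gabai \cite{G}. Scharlemann and Thompson \cite{ST1}, building on Casson and Gordon \cite{CG}, gave a version for 3-manifolds, in which a Heegaard surface is untelescoped into incompressible thin surfaces and strongly irreducible thick surfaces. Hayashi and Shimokawa \cite{HS3} carried untelescoping over to bridge surfaces of 1-manifolds, and Tomova \cite{To} allowed it along disks that meet the knot once. Taylor and Tomova \cite{TT2} treated graphs in manifolds with boundary, and later recast the theory using a wider class of compressionbodies and moves \cite{TT3}.

The hard step in these theories is to show that a thin surface is not boundary parallel in the graph exterior. The proofs known to us classify all bridge surfaces in the region that such a surface would cut off. For graphs, that classification is the subject of \cite{TT1}, which extends \cite{HS1,HS2}. The argument in \cite{TT2} also calls on the classification of Heegaard splittings of (surface)$\,\times I$ in \cite{ST2}.

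We prove the main theorem of \cite{TT2}, Theorem 9.3 there, without any of these classifications. Beyond textbook facts on compressionbodies, the proof uses only two classical theorems of Waldhausen.

\begin{mainthm}
Let $T$ be a properly embedded graph in a compact orientable 3-manifold $M$, and let $\Gamma$ be a union of arc and circle components of $T$. Assume that $M-T$ is irreducible and that no sphere meets $T$ exactly once. Let $\mc K$ be a multiple $\Gamma$-Heegaard splitting with no pod handle ending on a thin surface and no core component of $\Gamma$. Then $\mc K$ can be thinned to a splitting $\mc H$ for which one of the following holds:
\begin{itemize}
\item $\mc H$ is locally thin;
\item a thick surface contains a generalized stabilization;
\item a thick surface is perturbed;
\item a thick surface has a removable path.
\end{itemize}
\end{mainthm}

Two observations shorten the proof. First, the thick surface behind a boundary parallel thin surface is already strongly irreducible, so only that case needs to be understood. Second, once $T$ is drilled out, the region is a product whatever the graph was. Theorem \ref{thm:product} shows that a strongly irreducible surface in a product consists of two horizontal sheets and one tube. Boundary stabilizations, perturbations and removable paths can all be read off from this picture.

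The ingredients have precedents. Heegaard surfaces with boundary appear in \cite{CG,Go}. Lemma \ref{lem:sweep} is a standard sweep-out argument (compare \cite{BSS,KQ}), in the form credited to Jesse Johnson in \cite[Section 4]{TT2}. Cutting along vertical annuli is familiar from Seifert fibered spaces \cite{MS}, and the single tube recalls \cite{S,St}. The count in Lemma \ref{lem:net} is in the spirit of \cite{TT4}. We have not seen Theorem \ref{thm:product} or its proof elsewhere, although for closed surfaces its conclusion follows from \cite{ST2}.

Two statements in the arXiv version of \cite{TT2} cannot be kept as worded. The definition of boundary stabilization must be relaxed, or the theorem is false (Example \ref{ex:one}). Remark \ref{rmk:conv} lists this and our other conventions. Also, the introduction of \cite{TT2} announces a corollary in which either a single bridge surface $K$ thins to a splitting with essential thin surfaces, or $K$ itself is degenerate. We prove this for $\Gamma=\nil$, and show that for $\Gamma\ne\nil$ there may be no locally thin thinning of a nondegenerate $K$ (Example \ref{ex:two}). The version printed as \cite[Corollary 9.4]{TT2}, which asks only for a slim splitting, is proved for every $\Gamma$.

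\section{Definitions}

\subsection{Surfaces in $(M,T)$}
Throughout, $M$ is compact, connected and orientable, and $T$ is a properly embedded finite graph without vertices of valence two. The subgraph $\Gamma$ is a union of arc and circle components of $T$. We assume that $M-T$ is irreducible and that no sphere meets $T$ exactly once. Surfaces are orientable and transverse to $T$. For $Y\subset M$ we write $Y_T$ for $Y$ minus an open regular neighborhood of $T$.

A \emph{$\Gamma$-disk} is a disk that misses $T$ or meets it in a single point of $\Gamma$. A curve in a surface $F$ is \emph{trivial} if it bounds a $\Gamma$-disk in $F$. A \emph{c-disk} for $F$ is a $\Gamma$-disk that meets $F$ exactly in its boundary, a nontrivial curve. It is a \emph{compressing disk} if it misses $T$, and a \emph{cut disk} otherwise. A surface without c-disks is \emph{c-incompressible}. We call $F$ \emph{$T$-parallel} if $F_T$ is boundary parallel in $M_T$. It is \emph{$T$-essential} if it has no compressing disk, is not $T$-parallel, and does not bound a ball in $M-T$.

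\subsection{$\Gamma$-compressionbodies}
A \emph{compressionbody} $C$ is obtained from $\bdd_+C\times I$ by attaching 2-handles and 3-handles to one side. Here $\bdd_+C$ is connected and may have boundary, and $\bdd_-C=\cls(\bdd C-\bdd_+C)$. Dually, $C$ is a collar of $\bdd_-C$ together with 0-handles and 1-handles. The word \emph{vertical} refers to this collar. The feet of the 1-handles are always taken small enough to miss the vertical objects under discussion.

Let $C\subset M$ have closed boundary surfaces $\bdd_+C$ and $\bdd_-C$. A component of $T\cap C$ is a \emph{bridge arc}, \emph{vertical arc} or \emph{ghost arc} if it is an arc with two, one or no ends on $\bdd_+C$. A tree with one interior vertex is a \emph{pod} if all its edges end on $\bdd_+C$. It is a \emph{vertical pod} if exactly one edge, the \emph{handle}, ends on $\bdd_-C$ instead. The other edges, and the two halves of a bridge arc, are \emph{legs}. We call $C$ a \emph{$\Gamma$-compressionbody} if
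\begin{enumerate}
\item $C_T$ is a compressionbody with positive boundary $(\bdd_+C)_T$; and
\item every component of $T\cap C$ is of one of these five types, and all ghost arcs lie in $\Gamma$.
\end{enumerate}

By (1), $C$ is a regular neighborhood of $\bdd_-C\cup(T\cap C)$ with 0-handles and 1-handles added. The cocores of the 1-handles and one meridian disk of each ghost arc form a \emph{defining system} of $\Gamma$-disks. It cuts $C$ into balls, each containing at most one trivial bridge arc or pod, and collars of the components of $\bdd_-C$, containing vertical arcs and vertical pods. This is the description used in \cite{TT2}.

A \emph{bridge disk} is a disk bounded by two legs of one component and an arc in $\bdd_+C$, and otherwise disjoint from $T$. An arc in $\bdd_-C_T$ that runs along two such legs determines one, namely the vertical rectangle over the arc. A \emph{complete collection} of bridge disks is disjoint away from $T$ and joins the legs of each component in a tree.

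\subsection{Bridge surfaces and multiple splittings}
A \emph{$\Gamma$-bridge surface} divides a manifold into two $\Gamma$-compressionbodies and is the positive boundary of both. If the two sides are only required to satisfy (1), it is a \emph{weak bridge surface}. A $\Gamma$-bridge surface is \emph{c-weakly reducible} if it has disjoint c-disks on opposite sides, and \emph{c-strongly irreducible} otherwise.

A \emph{multiple $\Gamma$-Heegaard splitting} is a closed surface $\mc H=\mc H^+\sqcup\mc H^-$ that cuts $M$ into $\Gamma$-compressionbodies, its \emph{pieces}, whose positive boundaries are the two sides of $\mc H^+$. Components of $\mc H^+$ are \emph{thick} and those of $\mc H^-$ are \emph{thin}. A \emph{region} is a component of $M$ cut along $\mc H^-$. It consists of two pieces glued along a thick surface.

Suppose that a piece $V$ is a product $(F\times I,\text{points}\times I)$ with $F=\bdd_-V$ thin. Let $V_+$ and $V_-$ be the pieces across $\bdd_+V$ and $F$. If these are distinct, $V$ is a \emph{parallelism}. We call $\mc H$ \emph{slim} if it has no parallelism, each thick surface is c-strongly irreducible in its region, and each thin surface is c-incompressible in $M$. It is \emph{locally thin} if, in addition, each thin surface is $T$-essential.

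\subsection{Degenerate bridge surfaces}
Let $H$ be a $\Gamma$-bridge surface for a region. It is \emph{stabilized} if two compressing disks on opposite sides meet in one point, and \emph{meridionally stabilized} if a compressing disk and a cut disk do so. It is \emph{perturbed} if two bridge disks on opposite sides meet in exactly one point, a point of $T$.

Let $\zeta\subset T$ be a cycle, or a path with ends on $\bdd M$, that meets $H$ twice. It is a \emph{removable path} if some component of $\zeta-H$ has a bridge disk $D$ with the following property. On the other side of $H$ there are a compressing disk $E$ and a complete collection of bridge disks, such that $E$ meets $D$ once, and both $E$ and $D-T$ miss the collection.

Now let $\widetilde H$ be a weak bridge surface with sides $\widetilde A$ and $\widetilde B$. Let $\widetilde R\times[0,2]$ be the collar of $\widetilde R=\bdd_-\widetilde A_T$, and let $Q\subset\widetilde R$ be a connected subsurface bounded by meridians of $T$. Push $Q$ up to level $1$, cap it with meridian disks to form a closed surface $\widehat Q$, and join $\widehat Q$ to $\widetilde H$ by a vertical tube. The tube either misses $T$ or follows an arc of $\Gamma$ from $\widehat Q$ to $\widetilde H$. We call the result a \emph{stabilization along $Q$}. Its sides are named $A$ and $B$, with $B$ containing $\widetilde B$, the inside of the tube, and $Q\times[0,1]$. If $\widehat Q$ is parallel in $(M,T)$ to a component of $\bdd M$, this is a \emph{boundary stabilization}, called \emph{meridional} when the tube follows $\Gamma$.

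A surface contains a \emph{generalized stabilization} if it is stabilized or boundary stabilized, meridionally or not. It is \emph{degenerate} if it contains a generalized stabilization, is perturbed, or has a removable path.

\begin{lemma}\label{lem:read}
Let a $\Gamma$-bridge surface $H$ be a stabilization along $Q$, with $\bdd_-A\subset\bdd M$. Suppose that $Q$ meets no thin surface and runs along no ghost arc of $B$, except possibly the one in the tube. Then $H$ is degenerate.
\end{lemma}

\begin{proof}
If $Q$ runs along no legs in $B$, then $\widehat Q$ is parallel to a component of $\bdd M$ and we are done. So let $\tau$ be a component of $T\cap B$ with legs, along which $Q$ runs. We name legs by their punctures.

Let $Q^\circ$ be $Q$ minus the foot of the tube, and $m\subset\bdd Q^\circ$ the circle where the tube is attached. Given two legs $p,p'$ of $\tau$, choose an arc $\alpha\subset Q^\circ$ that runs along $\tau$ from $p$ to $p'$. Then $D=\alpha\times[0,1]$ is a bridge disk in $B$. Since $\alpha$ does not separate $Q^\circ$, each remaining boundary circle of $Q^\circ$ other than $m$, and also the circles at $p$ and $p'$, can be joined to $m$ by an arc, with all these arcs disjoint from each other and from $\alpha$. Write $\beta_q$ for the arc starting at the puncture $q$.

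Consider an arc in $\bdd_-A_T$ that runs along two legs of one component. Prolong it by a copy of $\beta_q$ at each end $q$ lying on $\bdd Q$. The vertical rectangle in $A$ over the prolonged arc is a bridge disk, and it meets $Q^\circ\times1$ only in the prolongations. In this way we obtain a complete collection for $A$, containing a disk for any prescribed pair of legs of one component, that misses $D-T$.

\textbf{Case 1:} A bridge disk in $A$ joins a leg $p$ of $\tau$ to a puncture $q$, and $\tau$ has a leg $p'\ne p,q$. Then the disk just constructed for $p,q$ meets $D$ only at $p$, so $H$ is perturbed.

\textbf{Case 2:} Otherwise, either every leg of $\tau$ continues into $A$ as a vertical arc, or $\tau$ has exactly two legs and they continue as the only two legs of one component of $T\cap A$. Two legs $p,p'$ of $\tau$ therefore lie in a path with ends on $\bdd M$, or in a cycle, that meets $H$ twice. Let $\delta$ be the frontier in $Q^\circ$ of a neighborhood of $\beta_p$ and the circle at $p$. It has both ends on $m$ and crosses $\alpha$ once. The disk $E=\delta\times[1,2]\subset A$ meets $D$ once and misses the complete collection. So the path or cycle is removable.
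\end{proof}

\begin{rmk}\label{rmk:conv}
Our conventions differ from the wording of \cite{TT2} as follows.

(a) In a boundary stabilization, $\widetilde H$ need only be a weak bridge surface. Example \ref{ex:one} shows that this is necessary.

(b) As in \cite{TT3}, the disks of a defining system, and the disks used for untelescoping, may have inessential boundary. Such disks arise already in \cite{TT2}, when one untelescopes along two cut disks with parallel boundaries. We also let the boundary of a cut disk encircle a single puncture of $T-\Gamma$, which strengthens the terms c-incompressible and c-strongly irreducible. These extra disks are needed only when a thin surface or a component of $\bdd M$ is a sphere with at most two punctures.

(c) In a removable path, $E$ misses $T$, as in \cite{STo}, and must avoid only the bridge disks on its own side. This is how the term is used in \cite[Section 2.7]{TT2}.

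(d) A piece may be adjacent to itself across a thin surface, since consolidation can cause this. A product piece with $V_+=V_-$ cannot be consolidated, and we do not count it as a parallelism. Neither situation occurs when a single bridge surface is thinned.

(e) The hypothesis on cores is explained in Section \ref{sec:core}.
\end{rmk}

\section{Properties of compressionbodies}

We use the following standard facts. They come from innermost disk and outermost arc arguments against the cocores of the 1-handles; see \cite{B,CG,SSS}.

\begin{lemma}\label{lem:facts}
Let $C$ be a compressionbody.
\begin{enumerate}
\item If $\bdd_+C$ is incompressible in $C$ and $\bdd_-C$ contains no sphere, then $C$ is a product or a ball.
\item Cutting $C$ along a disk with boundary in $\bdd_+C$, or along an incompressible annulus from $\bdd_+C$ to $\bdd_-C$, yields compressionbodies. Such an annulus is vertical for a suitable handle structure.
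\item An incompressible annulus with boundary in $\bdd_+C$ is $\bdd$-compressible toward $\bdd_+C$. If $C$ is irreducible and a $\bdd$-compression produces a disk with inessential boundary, then the annulus is parallel into $\bdd_+C$.
\end{enumerate}
\end{lemma}

We also use two theorems of Waldhausen.
\begin{itemize}
\item[(W1)] A Heegaard surface of positive genus for the 3-sphere, or for the 3-ball, is stabilized \cite{W1}.
\item[(W2)] If $S$ is not a sphere, a connected incompressible surface in $S\times I$ with boundary in $S\times0$, other than a sphere, is parallel to a subsurface of $S\times0$ \cite[Corollary 3.2]{W2}.
\end{itemize}

\begin{lemma}\label{lem:surgery}
Let $E$ be a $\Gamma$-disk transverse to a surface $F$, with $\bdd E$ either disjoint from $F$ or nontrivial in $F$. If all circles of $F\cap\operatorname{int}E$ are trivial in $F$, then $\bdd E$ bounds a $\Gamma$-disk with interior disjoint from $F$. Consequently, if some circle of $E\cap F$ is nontrivial in $F$, an innermost such circle bounds a c-disk for $F$.
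\end{lemma}

\begin{proof}
Take a circle bounding a $\Gamma$-disk in $F$ with interior disjoint from $E$. This disk and the corresponding subdisk of $E$ form a sphere, so they have equally many punctures. Exchange them, push off $F$, and repeat.
\end{proof}

\begin{lemma}\label{lem:negative}
Let $C$ be a $\Gamma$-compressionbody and $F$ a component of $\bdd_-C$ on which no pod handle ends. Then $F$ has no c-disk in $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:surgery}, such a disk could be taken disjoint from a defining system. It would then lie in $(F\times I,\text{points}\times I)$. Its boundary would be null-homotopic in $F_T$, or homotopic to a loop around a puncture of $\Gamma$, and hence trivial.
\end{proof}

\section{Haken's lemma}

The next lemma is used three times.

\begin{lemma}\label{lem:sweep}
Let a properly embedded surface $H$ divide a manifold $N$ into $A$ and $B$, and let $W\subset N$ be another properly embedded surface. Let $\mc A$ and $\mc B$ be sets of isotopy classes of curves and proper arcs in $H_T$, such that no member of $\mc A$ can be made disjoint from a member of $\mc B$. Suppose that $\mc A$ contains the boundary of a $\Gamma$-disk in $A$, and $\mc B$ that of a $\Gamma$-disk in $B$. Then, after an isotopy of $H$ preserving $T$ and fixing $\bdd N$, no component of $H\cap W$ belongs to $\mc A\cup\mc B$.
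\end{lemma}

\begin{proof}
Shrink the given disk in $A$ toward a point off $W$ (its puncture, if it has one), dragging $H$ along. In the resulting position the disk misses $W$, so $H\cap W$ has no member of $\mc B$. Likewise there is a position in which $H\cap W$ has no member of $\mc A$.

Join the first position to the second by a generic isotopy. The intersection changes only finitely often, at a single tangency or when $H$ crosses a point of $W\cap T$. Since both surfaces are two-sided, the intersections just before and just after such a moment can be made disjoint in $H_T$.

Consider the last interval of time in which there is no member of $\mc B$. If it had a member of $\mc A$, it would not be the final interval. The next interval would then have a member of $\mc B$ disjoint from that member of $\mc A$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:haken}
Let $H$ be a $\Gamma$-bridge surface for $N=A\cup_HB$. Let $F$ be a component of $\bdd_-A$ on which no pod handle ends, and suppose that $F$ has a c-disk $E$ in $N$. Then $H$ has a c-disk in $B$. If it also has one in $A$, then $H$ is c-weakly reducible.
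\end{lemma}

\begin{proof}
By Lemmas \ref{lem:surgery} and \ref{lem:negative}, in every transverse position some circle of $H\cap E$ is nontrivial in $H$, and an innermost such circle bounds a c-disk for $H$.

Shrink $B$ to a thin neighborhood of the union of $\bdd_-B$, $T\cap B$ and the cores of its handles. Then $E\cap B$ consists of $\Gamma$-disks, so one of them is a c-disk.

If $A$ also contains a c-disk and $H$ is c-strongly irreducible, apply Lemma \ref{lem:sweep} with $W=E$, taking $\mc A$ and $\mc B$ to be the boundaries of c-disks on the two sides. The result contradicts the first paragraph.
\end{proof}

\section{Heegaard surfaces for thickened surfaces}

There is no graph in this section.

\begin{thm}\label{thm:product}
Let $S$ be a compact connected surface other than a sphere or a disk, and let $X=S\times I$. Let $R\subset\operatorname{int}S$ be a compact, possibly empty, subsurface whose boundary curves are noncontractible in $S$. Suppose that $H$ divides $X$ into compressionbodies $A$ and $B$ with $\bdd_+A=\bdd_+B=H$ and $\bdd_-A=R\times0$. Suppose that $H$ has compressing disks on both sides, and that any two on opposite sides meet.

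Then there is a component $Q$ of $\cls(S-R)$, disjoint from $\bdd S$, such that $H$ is obtained as follows, up to isotopy rel boundary. Push $(R\cup Q)\times0$ into $X$, push $Q\times0$ in less far, and join the two sheets by one vertical tube.
\end{thm}

\begin{proof}
\textbf{Step 1: Annuli.}
Let $\mathbf c$ be the boundary of a thin neighborhood of $\bdd R$ in $S$. If $\bdd R=\nil$, let $\mathbf c$ be any noncontractible curve in $\operatorname{int}S$. Put $V=\mathbf c\times I$.

By Lemma \ref{lem:sweep}, we may assume that no circle of $H\cap V$ bounds a compressing disk for $H$. By Lemma \ref{lem:surgery}, the circles inessential in $V$ are then inessential in $H$, and we remove them using the irreducibility of $X$. Among all positions of $H$ in which every circle of $H\cap V$ is essential in $V$, choose one with the fewest circles. Make these circles horizontal.

Cut $X$ and $H$ along $V$ to obtain $X'$ and $H'$. An \emph{inner annulus} is an annulus between two consecutive circles in one of the copies of $V$ in $\bdd X'$. By minimality, no inner annulus is parallel into $H$. A \emph{shadow} of an inner annulus $U$ is an arc in $H'$ which, together with a spanning arc of $U$, bounds a disk $\Delta\subset X'$ with interior disjoint from $H$. By Lemma \ref{lem:facts}(3), $\bdd$-compressing $U$ along $\Delta$ gives a compressing disk for $H$. It lies in a small neighborhood of $U\cup\Delta$ in $X'$.

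It follows that $H$ has a compressing disk in $X'$ on each side. Indeed, take a compressing disk on a given side that meets $V$ minimally. Surgery removes circles of intersection, and also arcs that are inessential in the annuli of $V-H$. If any arc remains, an outermost one in the disk exhibits a shadow.

\textbf{Step 2: Rectangles.}
Let $\mc A$ consist of the curves in $H'$ that bound compressing disks in $A$, together with the shadows of inner annuli in $A$. Define $\mc B$ likewise.

\emph{Claim: no member of $\mc A$ is disjoint from a member of $\mc B$.}

Two disjoint members would give disjoint compressing disks on opposite sides, unless they are shadows of inner annuli that share a circle in $\bdd X'$. In that case the two disks $\Delta$ are disjoint, since they lie on opposite sides of $H$. Pushing $H$ across both of them bands three consecutive circles of $H\cap V$ into a single essential circle. This contradicts minimality and proves the claim.

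Choose arcs $\mathbf a$ that cut each component of $S-\mathbf c$ into a single disk. In the annulus around a component of $\bdd R$, use one arc, crossing $\bdd R$ once. Apply Lemma \ref{lem:sweep} in $X'$ to the rectangles $W=\mathbf a\times I$.

As in Step 1, all circles of $H'\cap W$ are now inessential in $H$, and we remove them without changing the arcs or $H\cap V$. No arc has both ends on the same vertical side of a rectangle, because an outermost such arc would be a shadow. The top of a rectangle misses $H$, and the bottom meets it at most once.

Number the points on each vertical side from the top. It follows that the $k$th point on the left is joined to the $k$th point on the right. The only exception is that a point on the bottom is joined to the lowest point of one side.

\textbf{Step 3: Balls.}
The surfaces $V$ and $W$ cut $X$ into balls. By Step 2, $H$ meets the boundary of each ball in parallel curves $c_1,\dots,c_n$, numbered from the top, where $n$ depends on the ball. They are horizontal, except that over $\bdd R$ the last one runs across the bottom. We push these curves slightly into the ball along $H$.

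Let $G=\bdd H\cup(H\cap(V\cup W))$. This graph is nonempty: otherwise $H$ would lie in a ball, although $\pi_1H$ surjects onto $\pi_1X\neq1$. The $k$th circles and arcs, together with the components of $\bdd H$ they meet, form a union $G_k$ of components of $G$. A neighborhood of $G_k$ in $H$ is bounded by the curves $c_k$ of the various balls.

Each component of $G$ contains a circle of $H\cap V$, which is noncontractible in $X$, whereas each $c_i$ is contractible. Hence \emph{a disk or annulus in $H$ bounded by curves $c_i$ misses $G$, and so lies in the ball.}

Suppose that every $c_1$ bounds a disk in $H$. These disks and the neighborhood of $G_1$ form a component of $H$, hence all of $H$. Then $H$ is a pushed-in copy of $R$, which is incompressible. So some $c_1$ is essential in $H$. It bounds a compressing disk in $B$, parallel to the top of its ball. Therefore no curve $c_i$, in any ball, bounds a compressing disk in $A$.

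Now consider any ball. If $n=1$, then $c_1$ bounds a disk in $A$ parallel to the bottom, so it bounds a disk in $H$. If $n\ge2$, let $U\subset A$ be the annulus between $c_1$ and $c_2$.
\begin{itemize}
\item If $U$ is compressible in $A$, then $c_1$ and $c_2$ bound disks in $A$, and hence in $H$.
\item If $U$ is incompressible, then $c_1$ is essential in $H$ and bounds a compressing disk in $B$. A $\bdd$-compression of $U$ gives a disk in $A$ disjoint from $c_1$, which must be inessential. By Lemma \ref{lem:facts}(3), $U$ is parallel to an annulus in $H$. That annulus lies in the ball, so it consists of two horizontal disks joined by a vertical tube.
\end{itemize}
Thus the neighborhood of $G_1\cup G_2$ closes up to a union of components of $H$, hence to all of $H$. So $n\le2$ everywhere. By parity, $H$ has one sheet over $R$ and either two sheets or none over each component of $\cls(S-R)$. It has none over a component that meets $\bdd S$. The sheets are joined by at least one vertical tube, and each tube has a meridian that is essential in $H$.

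Take a tube, lying over the component $Q$. As $Q$ is neither a disk nor a sphere, it contains an arc $\delta$ from this tube to itself that forms a noncontractible loop and misses the other tubes. The rectangle over $\delta$ between the two sheets is a disk in $A$. Its boundary crosses the meridian of the tube twice and forms no bigon with it, so it is essential. This disk would miss the meridian of any second tube. Hence there is only one tube. Since $H$ is connected, the lower sheet lies over $Q$ alone.
\end{proof}

\section{Untelescoping and consolidation}

\subsection{Complexity}
For a closed connected surface $F$ put
\[
c(F)=5\,\mathrm{genus}(F)+2\,|F\cap\Gamma|+3\,|F\cap(T-\Gamma)|.
\]
Compressing along a c-disk produces components of smaller complexity. Indeed, a cut disk adds $4$ if it is nonseparating, while the genus term drops by $5$. A separating cut disk adds $2$ to each component, while each loses the other side of the curve, which contributes at least $3$. Compressing disks add nothing. Note also that $c(F)\ge5$ whenever $F$ contains a nontrivial curve.

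The complexity of $\mc H$ is the multiset of complexities of its thick surfaces. We list it in decreasing order and compare lexicographically. This is a well-ordering.

\subsection{The two moves}
Let $N=A\cup_HB$ be a region, and let $\mc D_A\subset A$ and $\mc D_B\subset B$ be families of $\Gamma$-disks with boundary in $H$, all pairwise disjoint. To \emph{untelescope} is to replace $H$ by three disjoint surfaces. These are $H_A$ and $H_B$, obtained by compressing $H$ along $\mc D_A$ and $\mc D_B$ respectively, which are thick, and between them the surface obtained by compressing along both families, which is thin.

To \emph{consolidate} a parallelism $V$ is to delete $\bdd V$ from the splitting. A \emph{thinning} of $\mc K$ is the result of a finite, possibly empty, sequence of these moves.

\subsection{Core components}\label{sec:core}
A component of $\Gamma$ is \emph{core} with respect to $\mc K$ if it is disjoint from some thinning of $\mc K$.

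In \cite{TT2}, a component is \emph{isotopically core} for a single bridge surface if it can be isotoped into the 1-dimensional part of a spine of one side. For multiple splittings, its negation is used there as a condition inherited by every thinning. A component inside a piece lies in a spine of that piece, so their hypothesis, read in this way, implies that no component is core. For a single surface, Corollary \ref{cor:main} proves this implication directly.

\begin{lemma}\label{lem:moves}
Suppose that no pod handle ends on $\mc K^-$ and no component of $\Gamma$ is core. Then every thinning of $\mc K$ is a multiple $\Gamma$-Heegaard splitting with the same two properties.
\end{lemma}

\begin{proof}
Consider an untelescoping. In the exterior, a punctured $\Gamma$-disk is an annulus from the positive to the negative boundary. It is incompressible because no sphere meets $T$ once. So Lemma \ref{lem:facts}(2) shows that the outer pieces have compressionbody exteriors. Only arcs of $\Gamma$ have been cut.

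The exterior of an inner piece is a product with 2-handles attached, and with thickened annuli attached along one end. The latter do not change its homeomorphism type. An inner piece contains only vertical arcs and ghost arcs of $\Gamma$.

Now consolidate $V$, forming $C=V_-\cup V\cup V_+$. Then $C_T$ is $(V_-)_T$ with further 2-handles and 3-handles attached, so it is a compressionbody. The components of $(T-\Gamma)\cap V_-$ that meet $V$ are vertical arcs, so every component of $(T-\Gamma)\cap C$ keeps its type. Components of $\Gamma\cap C$ are arcs, since a circle would be core. Neither move creates a pod handle.
\end{proof}

\begin{lemma}\label{lem:net}
Thinning preserves $\chi(\mc H^+)-\chi(\mc H^-)$. For each edge or circle $e$ of $T$, it also preserves $|e\cap\mc H^+|-|e\cap\mc H^-|$.
\end{lemma}

\begin{proof}
Untelescoping adds one thick and one thin copy of $H$, and each disk then alters one thick copy and the thin copy in the same way. Consolidation deletes a thick and a thin surface that are parallel in $(M,T)$.
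\end{proof}

\section{Untelescoping and essential surfaces}

From now on $\mc K$ satisfies the hypotheses of Lemma \ref{lem:moves}.

\begin{thm}\label{thm:slim}
A thinning $\mc H$ of $\mc K$ of least complexity is slim.
\end{thm}

\begin{proof}
Consolidation lowers complexity. So does untelescoping along one c-disk on each side. Hence $\mc H$ has no parallelism, and its thick surfaces are c-strongly irreducible.

Suppose that a thin surface has a c-disk. By Lemma \ref{lem:surgery} applied to $\mc H^-$, some thin surface $F$ has a c-disk inside a region $A\cup_HB$, say with $F\subset\bdd_-A$. By Lemma \ref{lem:haken}, $H$ has a c-disk $D$ in $B$ and none in $A$. So a defining system $\mc D$ for $A$ has only trivial boundary curves, and we may take $\bdd D$ disjoint from them. Untelescope along $\mc D$ and $D$.

The surface $H_A$ consists of a copy of $H$ and spheres of complexity at most $4$. One of its components is parallel to $F$ in $(M,T)$, by the definition of $\mc D$. Since $c(F)\ge5$, that component is the copy of $H$. The product between them is a parallelism, because the piece on its thick side meets only new thin surfaces. Consolidate it. As $c(H)\ge5$, we have replaced $H$ by surfaces of smaller complexity, a contradiction.
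\end{proof}

\begin{thm}\label{thm:main}
Let $\mc K$ be a multiple $\Gamma$-Heegaard splitting such that no pod handle ends on $\mc K^-$ and no component of $\Gamma$ is core. Then $\mc K$ has a slim thinning $\mc H$ such that either $\mc H$ is locally thin, or some thick surface of $\mc H$ is degenerate in its region.
\end{thm}

\begin{proof}
Take $\mc H$ from Theorem \ref{thm:slim}, and suppose that it is not locally thin.

Suppose first that some thin surface is an unpunctured sphere. It bounds a ball in $M-T$, and all thin surfaces in that ball are spheres, being incompressible. An innermost ball is a region. Its thick surface is not a sphere, since there is no parallelism. By (W1) it is stabilized.

Otherwise, some thin surface $F$ is $T$-parallel. It cuts off a submanifold $N$ with $N_T=S\times I$, where $S\cong F_T$. By (W2), any thin surface inside $N$ is also $T$-parallel and cuts off a smaller submanifold. So we may assume that $N$ is a region $A\cup_HB$, with $F\subset\bdd_-B$ and $\bdd N-F\subset\bdd M$.

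Choose the product structure so that $(S\times1)\cup(\bdd S\times I)$ is a small neighborhood of $F_T$ in $\bdd N_T$. Then $\bdd_-A_T=R\times0$ for a subsurface $R\subset\operatorname{int}S$. No sphere meets $T$ once, so $S$ is not a disk and the meridians $\bdd R$ are noncontractible. No component of $\Gamma$ is core, so every ghost arc of $B$ has an end on $F$.

If $H$ has no compressing disk in $A$, then $H_T$ is a sphere or is parallel to the incompressible surface $R$, by Lemma \ref{lem:facts}(1). In either event it has no compressing disk in $B$. This leaves two cases.

\textbf{Case 1:} $H$ has compressing disks on both sides.

Theorem \ref{thm:product} applies to $H_T$. The upper sheet is the exterior of a weak bridge surface: one of its sides is a product, and the other is obtained by cutting $B_T$ along the meridian of the tube. So $H$ is a stabilization along $Q$. The surface $Q$ is a component of $\bdd_-B_T$ disjoint from $F$, so it runs along no ghost arc. By Lemma \ref{lem:read}, $H$ is degenerate.

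\textbf{Case 2:} $H$ has no compressing disk in $B$.

Then $B_T$ is a product. So $H_T$ consists of an upper sheet over $S$, folded along $\bdd S$ onto a lower sheet over $\cls(S-R)$. If only vertical arcs of $B$ met $F$, then $B$ would be a parallelism. Hence some ghost arc $e$ ends on $F$, at a component $b$ of $\bdd S$. The fold at $b$ bounds a meridian disk of $e$ in $B$. Let $Q$ be the component of $\cls(S-R)$ containing $b$.

Suppose that $Q$ contains a second component of $\bdd S$. Join it to $b$ by an arc in $Q$. The rectangle over this arc between the sheets is a disk in $A$ that crosses the fold at $b$ once. So $H$ is meridionally stabilized.

Suppose instead that $Q\cap\bdd S=b$. Then $e$ is the only ghost arc along which $Q$ runs. Compress $H$ along the meridian disk of $e$ and discard the sheet over $Q$, obtaining $\widetilde H$. One side of $\widetilde H_T$ is a product. The other is $A_T$ together with a collar of $Q$. By Lemma \ref{lem:facts}(2), applied to the annuli in $A_T$ over $\bdd Q-b$, this side is a compressionbody whose collar contains $Q\times I$. So $H$ is a stabilization of the weak bridge surface $\widetilde H$ along $Q$, with tube following $e$. By Lemma \ref{lem:read}, $H$ is degenerate.
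\end{proof}

\begin{cor}\label{cor:main}
Let $K$ be a $\Gamma$-bridge surface for $M$ such that no component of $\Gamma$ is isotopically core.
\begin{enumerate}
\item Theorem \ref{thm:main} applies to $K$. If $K$ is c-weakly reducible, the slim thinning $\mc H$ has $\mc H^-\ne\nil$.
\item If $\Gamma=\nil$, then either $\mc H$ is locally thin or $K$ itself is degenerate.
\end{enumerate}
\end{cor}

\begin{proof}
(1) A component of $\Gamma$ that missed $K$ would be a ghost arc, and so would lie in a spine. Hence each component meets $K$. By Lemma \ref{lem:net} it meets every thinning of $K$, so it is not core. If $\mc H^-=\nil$, the same lemma gives $c(\mc H)=c(K)$. This is impossible when $K$ is c-weakly reducible, since $\mc H$ has least complexity.

(2) With $\Gamma=\nil$, each thinning is an ordinary generalized Heegaard splitting of $M_T$ by surfaces with boundary. Recall that its \emph{amalgamation} is obtained by choosing handle structures on the pieces and moving all 1-handles below all 2-handles. Up to isotopy, the result does not depend on the choices \cite[Proposition 3.1]{L}. That proposition is stated for closed surfaces, but its proof, by handle slides, takes place away from their boundaries. For suitable handle structures, untelescoping only reorders handles and consolidation does not change them. So $\mc H$ amalgamates to $K$.

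Suppose that $\mc H$ is not locally thin. Case 2 above cannot occur, as there are no ghost arcs. So we have a region $A\cup_HB$ whose only thin boundary component is $F\subset\bdd_-B$, and $H$ is either stabilized or a stabilization of some $\widetilde H$ along $Q$. Amalgamate while keeping $A$ fixed. Inside the region, $K$ is then $H$ with tubes added along vertical arcs of $B$ that run to $F$.

Choose the handle structure of $B$ so that the stabilizing disk in $B$, or the meridian disk of the tube over $Q$, is a cocore. The new tubes miss this disk. Their feet can also be chosen to miss the stabilizing disk in $A$. So in the first case $K$ is stabilized. In the second, $K$ is a stabilization along $Q$ of the amalgamation formed with $\widetilde H$ in place of $H$, and Lemma \ref{lem:read} applies.
\end{proof}

\section{Two examples}

These examples are not used above. They show that the statements cannot be strengthened in the two ways mentioned in the introduction.

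\begin{example}\label{ex:one}
Let $N$ be the compressionbody whose positive boundary $F$ has genus two and whose negative boundary consists of two tori $G$ and $G'$. Let $e$ be the core arc from $G$ to $G'$, so that the exterior of $e$ is $F\times I$. Tube a copy of $F$ vertically to a copy of $G$. This gives a bridge surface $H$ of genus three that meets $e$ once.

The meridian of the tube is the only compressing disk on its side, and both sheets are incompressible on the other side. So $H$ is strongly irreducible, and in particular not stabilized. It has no bridge disks. It is not a boundary stabilization along $F$, because a genus one surface cannot be a Heegaard surface for $N$. Undoing a boundary stabilization along $G$ or $G'$ would give a surface that misses $e$. For $\Gamma=\nil$, such a surface is only a weak bridge surface.

Double $(N,e,H)$ along $F$. The resulting multiple splitting has no parallelism or weak reduction, and its thin surface is $T$-parallel. So the theorem fails without Remark \ref{rmk:conv}(a).
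\end{example}

\begin{example}\label{ex:two}
Draw a quadrilateral $v_1v_2v_3v_4$ in an equatorial sphere $\Pi\subset S^3$, and double each side except $\gamma=v_4v_1$. Remove a ball around each vertex, keep the names $v_i$ for the boundary spheres, and put $\Gamma=\gamma$. Let $K$ be a sphere near $\Pi$ that passes below $v_1,v_3$ and above $v_2,v_4$. It is a bridge surface meeting each edge once.

The ends of $\gamma$ lie on opposite sides of $K$, so $\gamma$ is not isotopically core. The surface $K$ has genus zero and no bridge disks. Undoing a boundary stabilization would give a weak bridge sphere that misses both copies of a doubled side. But a side containing that cycle has positive genus. So $K$ is not degenerate. We claim that no thinning $\mc H$ of $K$ is locally thin.

Suppose otherwise. All components of $\mc H$ are spheres that meet each edge other than $\gamma$ at most once. Isotope a thin sphere so that each of its curves of intersection with $\Pi$ meets $T$. Pushed to either side of $\Pi$, such a curve bounds a disk in $M-T$. By incompressibility there is therefore just one curve, and it cuts the graph into two connected parts. The sphere is not $T$-parallel, and the sphere around $v_1\cup\gamma\cup v_4$ has a cut disk. So every thin surface is a copy of the thrice-punctured sphere $F_0$ separating $v_1,v_2$ from $v_3,v_4$.

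The sphere $v_2$ has a cut disk that encloses $v_1$ and misses $F_0$. By Lemma \ref{lem:haken}, the thick surface in its region has a side with no c-disk. This rules out $\mc H^-=\nil$, since each side would then contain two boundary spheres. So this thick surface separates $v_2$ from $v_1\cup F_0$. The side of $v_1\cup F_0$ has a c-disk, so the side of $v_2$ contains no bridge arc. Hence the thick surface misses $\gamma$. The same holds in the region containing $v_3$.

By Lemma \ref{lem:net}, $\gamma$ meets $\mc H^+$ once more than it meets $\mc H^-$. So some thick surface between two copies of $F_0$ meets $\gamma$ more than once. It separates the two copies, so it has bridge arcs on both sides. By Theorem \ref{thm:product}, it is a stabilization along the annulus $Q$ around a bridge arc. The vertical annulus over one component of $\bdd Q$ then gives a cut disk that is disjoint from the meridian of the tube and lies on the opposite side. This contradicts c-strong irreducibility.

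Related difficulties in amalgamating along punctured disks are studied in \cite{Ta}.
\end{example}

\begin{thebibliography}{TT4}
\bibitem[BSS]{BSS} D. Bachman, S. Schleimer and E. Sedgwick, \emph{Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. 6 (2006), 171--194.
\bibitem[B]{B} F. Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 237--270.
\bibitem[CG]{CG} A. Casson and C. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.
\bibitem[G]{G} D. Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987), 479--536.
\bibitem[Go]{Go} H. Goda, \emph{Heegaard splitting for sutured manifolds and Murasugi sum}, Osaka J. Math. 29 (1992), 21--40.
\bibitem[HS1]{HS1} C. Hayashi and K. Shimokawa, \emph{Heegaard splittings of the pair of the solid torus and the core loop}, Rev. Mat. Complut. 14 (2001), 479--501.
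\bibitem[HS2]{HS2} C. Hayashi and K. Shimokawa, \emph{Heegaard splittings of trivial arcs in compression bodies}, J. Knot Theory Ramifications 10 (2001), 71--87.
\bibitem[HS3]{HS3} C. Hayashi and K. Shimokawa, \emph{Thin position of a pair (3-manifold, 1-submanifold)}, Pacific J. Math. 197 (2001), 301--324.
\bibitem[KQ]{KQ} T. Kobayashi and R. Qiu, \emph{The amalgamation of high distance Heegaard splittings is always efficient}, Math. Ann. 341 (2008), 707--715.
\bibitem[L]{L} M. Lackenby, \emph{An algorithm to determine the Heegaard genus of simple 3-manifolds}, Algebr. Geom. Topol. 8 (2008), 911--934.
\bibitem[MS]{MS} Y. Moriah and J. Schultens, \emph{Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal}, Topology 37 (1998), 1089--1112.
\bibitem[SSS]{SSS} T. Saito, M. Scharlemann and J. Schultens, \emph{Lecture notes on generalized Heegaard splittings}, World Scientific, 2016.
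\bibitem[S]{S} M. Scharlemann, \emph{Local detection of strongly irreducible Heegaard splittings}, Topology Appl. 90 (1998), 135--147.
\bibitem[ST1]{ST1} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. 164 (1994), 231--238.
\bibitem[ST2]{ST2} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of (surface)$\times I$ are standard}, Math. Ann. 295 (1993), 549--564.
\bibitem[STo]{STo} M. Scharlemann and M. Tomova, \emph{Uniqueness of bridge surfaces for 2-bridge knots}, Math. Proc. Cambridge Philos. Soc. 144 (2008), 639--650.
\bibitem[St]{St} M. Stocking, \emph{Almost normal surfaces in 3-manifolds}, Trans. Amer. Math. Soc. 352 (2000), 171--207.
\bibitem[Ta]{Ta} S. Taylor, \emph{Equivariant Heegaard genus of reducible 3-manifolds}, arXiv:2006.07198.
\bibitem[TT1]{TT1} S. Taylor and M. Tomova, \emph{Heegaard surfaces for certain graphs in compressionbodies}, arXiv:0910.3019.
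\bibitem[TT2]{TT2} S. Taylor and M. Tomova, \emph{C-essential surfaces in (3-manifold, graph) pairs}, Comm. Anal. Geom. 21 (2013), 295--330; arXiv:0910.3251.
\bibitem[TT3]{TT3} S. Taylor and M. Tomova, \emph{Thin position for knots, links, and graphs in 3-manifolds}, Algebr. Geom. Topol. 18 (2018), 1361--1409.
\bibitem[TT4]{TT4} S. Taylor and M. Tomova, \emph{Additive invariants for knots, links and graphs in 3-manifolds}, arXiv:1606.03408.
\bibitem[To]{To} M. Tomova, \emph{Thin position for knots in a 3-manifold}, J. Lond. Math. Soc. 80 (2009), 85--98.
\bibitem[W1]{W1} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968), 195--203.
\bibitem[W2]{W2} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.
\end{thebibliography}

\end{document}
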